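\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Coro}[theorem]{Corollary}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\title[Projectively equivalent sub-Finsler metrics]{A product theorem for projectively equivalent sub-Finsler metrics on step 2 distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

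\begin{abstract}
We determine the step 2 distributions on which a strongly convex cost can be recovered from its unparametrized extremals. Let two \emph{sub-Finsler metrics}, real analytic in the velocity and not necessarily reversible, have the same geodesics. We prove that near a generic point either they differ by a constant factor and a closed $1$-form, or the distribution is a \emph{direct product}. The converse is elementary. In particular, a step 2 Carnot group carries a nontrivial pair of such metrics if and only if it is a direct product of Carnot groups. For quadratic costs the product structure was conjectured by Jean, Maslovskaya and Zelenko, and was recently established in step 2 by Sinkule and Zelenko. For general costs the two metrics do not supply a splitting of the distribution, and the statement fails on open cones of velocities. We construct the splitting by averaging over the whole unit sphere.
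\end{abstract}
\maketitle

\section{Introduction}

The inverse optimal control problem asks whether the optimal trajectories of a control system determine its cost. For driftless systems and quadratic costs this is the problem of projective equivalence of sub-Riemannian metrics. Jean, Maslovskaya and Zelenko \cite{JMZ19} proposed its study as a first step toward more general costs. Here we treat all strongly convex homogeneous costs that are analytic in the control, on arbitrary step 2 distributions.

\subsection{Projective equivalence of sub-Finsler metrics}
Throughout, $D\subsetneq TM$ is a smooth distribution of \emph{step 2}, that is, $D+[D,D]=TM$. A \emph{sub-Finsler metric} is a positively $1$-homogeneous function $F\colon D\to\R$, smooth and positive off the zero section, such that $F^2$ has positive definite Hessian on the fibers. We do not assume $F(-v)=F(v)$. We call $F$ \emph{analytic on the fibers} if, in a local frame, $F(x,v)$ and all its derivatives with respect to $x$ are real analytic in $v\ne0$. Every smooth sub-Riemannian metric has this property.

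The Hamiltonian of $F$ is $H(\ell)=\max\{\ell(v):F(v)=1\}$, $\ell\in T^*M$. The \emph{normal geodesics} are the projections of its trajectories on $\Sigma=\{H=1\}$. The \emph{abnormal} geodesics depend only on $D$.

\begin{Def}
Two sub-Finsler metrics $F,\bar F$ on $D$ are \emph{projectively equivalent} if they have the same geodesics up to orientation preserving reparametrization. They are \emph{trivially equivalent} if $\bar F=cF+\alpha|_D$ for a constant $c>0$ and a closed $1$-form $\alpha$.
\end{Def}

We say that $D$ \emph{admits a product structure} on an open set $U$ if $U=M_1\times M_2$ and $D=D_1\times D_2$ for distributions $D_i$ of positive rank on $M_i$.

\subsection{Review of earlier results}
Projectively equivalent Riemannian metrics were classified near generic points by Levi-Civita \cite{LC}, and affinely equivalent ones by Eisenhart \cite{E}. For Finsler metrics the picture is much less rigid. Already the metrics whose geodesics are straight lines, the subject of Hilbert's fourth problem, depend on functional parameters \cite{P}.

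In the sub-Riemannian case, Zelenko \cite{Z} treated contact and even-contact distributions. Jean, Maslovskaya and Zelenko \cite{JMZ19} showed that a non-conformal equivalent pair forces the Tanaka symbol to split at generic points, and asked whether Levi-Civita's normal form persists. Conformal pairs were studied in \cite{JMZ21}. Lin and Zelenko \cite{LZ} settled the affine case for ad-surjective step 2 symbols. Sinkule and Zelenko \cite{SZ} obtained the normal form on every step 2 distribution. In particular, they proved that a nontrivial sub-Riemannian pair forces a product structure on $D$ near stable points.

These works start from the eigenspaces in $D$ of one quadratic form with respect to the other. For sub-Finsler metrics the corresponding eigenspaces depend on the velocity, and there is no evident candidate for the factors.

\subsection{Main results}

\begin{theorem}\label{main}
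Let $F,\bar F$ be projectively equivalent sub-Finsler metrics on a step 2 distribution $D$, both analytic on the fibers. Then each point of an open dense subset of $M$ has a neighborhood on which either $F$ and $\bar F$ are trivially equivalent or $D$ admits a product structure.
\end{theorem}

\begin{Coro}\label{cor}
For a step 2 distribution $D$ the following are equivalent:
\begin{enumerate}
\item $D$ admits a product structure on no nonempty open set;
\item on every connected open set, any two projectively equivalent sub-Finsler metrics that are analytic on the fibers are trivially equivalent.
\end{enumerate}
\end{Coro}

The Tanaka symbol of a product is a direct sum. So (1) holds whenever the symbol is indecomposable on a dense set, and a step 2 Carnot group satisfies (2) if and only if it is not a direct product of Carnot groups. The metrics are not assumed to be left-invariant.

We do not treat distributions of higher step, or norms that are merely smooth on the fibers. Nor do we give a normal form for the metrics; Example \ref{ex1} shows that the sub-Riemannian one does not extend.

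\subsection{The outline of the paper}
Section \ref{s2} constructs the orbital map between the two geodesic flows. It shows that certain eigendistributions on the unit sphere have compact leaves, which are plane sections of the sphere. In Section \ref{s3} a count of conjugate points shows that, on the Tanaka symbol, the orbital map is linear in the Lagrange multipliers. Section \ref{s4} averages the flow over the leaves. Section \ref{s5} turns these averages into operators that are symmetric for the Levi bracket, and splits the symbol by computing their traces. Section \ref{s6} passes from the symbol to the distribution, and Section \ref{s7} contains two examples.

Several ingredients are adapted from earlier work. Ample geodesics and the passage to the symbol are used as in \cite{JMZ19}. First integrals were derived from a pair of invariant symplectic forms in \cite{Ta,TM}, and for Finsler metrics in \cite{B}. Lemma \ref{leaves} is modeled on the curvature spheres of a hypersurface \cite{CR}. Lemma \ref{index} is a quantitative form of the index argument behind the Goh condition \cite{AS}. The remark on skew forms of constant rank in Proposition \ref{caseA} goes back to \cite{DV}. The results of \cite{SZ} are not used.

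\section{Reduction to orbital equivalence}\label{s2}

From now on $F$ and $\bar F$ are as in Theorem \ref{main}.

\subsection{Ample geodesics and the orbital map}
Fix $x\in M$ and put $V=D(x)$, $W=T_xM/V$, $m=\dim V$, $r=\dim W$. The Levi bracket $[\cdot,\cdot]\colon\Lambda^2V\to W$ is onto, so we regard each $\eta\in W^*$ as the skew form $\eta(\xi,\xi')=\eta([\xi,\xi'])$. The \emph{Tanaka symbol} is the Lie algebra $V\oplus W$. Let $G$ be its simply connected group, with the left-invariant metrics given by $F|_V$ and $\bar F|_V$.

Let $\Sp=\{F=1\}\subset V$. For $v\in\Sp$, let $p,\bar p\in V^*$ be the differentials of $F|_V,\bar F|_V$ at $v$, and let $h,\bar h$ be their Hessians. These are positive definite on $T_v\Sp$, and $dp\colon T_v\Sp\to v^\perp$ is an isomorphism. Define the \emph{transition operator} $S=h^{-1}\bar h$ on $T_v\Sp$ and the vector fields $X_\eta$ on $\Sp$ by
\[
d\bar p=dp\circ S,\qquad dp(X_\eta)=\eta(v,\cdot),\quad \eta\in W^*.
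\]

Choose a local frame $e_1,\dots,e_n$ of $TM$ whose first $m$ members span $D$. It splits $T_x^*M=V^*\oplus W^*$, and we write the points of $\Sigma$ over $x$ as $(v,\eta)$. Along a horizontal curve with velocity $v=\sum v_ae_a$ consider the equation
\begin{equation}\label{adj}
\tfrac{d}{dt}\ell(e_i)=\ell([v,e_i]),\qquad\text{where }[v,e_i]=\textstyle\sum_a v_a[e_a,e_i].
\end{equation}
Normal lifts for $F$ and $\bar F$ are its solutions with $\ell|_D=p$ and $\ell|_D=\bar p$ respectively. Abnormal lifts are its nonzero solutions with $\ell|_D=0$. On functions of $(x,v)$, the Hamiltonian field $\vec H$ acts as $X_\eta$ plus a vector field independent of $\eta$. On $G$ the equations of geodesics are $\dot v=X_\eta$, $\dot\eta=0$.

If $\ell|_D$ is prescribed along the curve, repeated differentiation of \eqref{adj} gives a linear system for the $W^*$-component of $\ell(0)$. A covector $(v,\eta)$, and its geodesic, are \emph{ample} if this system has full column rank. The coefficients of the system are polynomial in $\eta$ and analytic in $v$.

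We use the standard properties of the Jacobi curve \cite{AZ}. Let $\Lambda(t)\subset T_\ell\Sigma/\R\vec H$ be the tangent space to the fiber of $\Sigma$ at time $t$, pulled back by the flow. It is a curve of Lagrangian subspaces. Its velocity is semidefinite, with kernel the copy of $W^*$ in $\Lambda(t)$. Hence, for small $t$, a vector of $\Lambda(0)\cap\Lambda(t)$ lies in this kernel at all intermediate times, and is zero or an abnormal lift. So $\Lambda(0)\cap\Lambda(t)=0$ for ample $\ell$ and small $t\neq0$.

\begin{Lemma}\label{ample}
Ample covectors are open and dense in each fiber of $\Sigma$, both on $M$ and on $G$. Every ample geodesic of $F$ on $G$ is a normal geodesic of $\bar F$.
\end{Lemma}

\begin{proof}
On $G$, restrict the map $(v,\eta,t)\mapsto\gamma(t)$ to an open set where $t$ is small and the rank is constant. The conormal space to its image is $\Lambda(0)\cap\Lambda(t)$, which annihilates the distribution. Since the distribution is bracket generating, the image is open. So some geodesic has no abnormal lift. By analyticity it is ample, and ample covectors are dense.

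On $M$, replace $\eta$ by $N\eta$ and $t$ by $t/N$, and rescale the unknowns by $N$. As $N\to\infty$, equation \eqref{adj} and the linear systems converge to those of $G$. So if $(v,\eta)$ is ample on $G$, then $(v,N\eta)$ is ample on $M$ for large $N$. Its geodesic is not abnormal, so the system with $\ell|_D=\bar p$ is consistent. The limit system has full column rank, hence is consistent too. Analyticity in $t$ gives the last claim.
\end{proof}

The rest of this section applies to both $M$ and $G$. For ample $\ell=(v,\eta)$, let $\Phi(\ell)=(\bar p,\varphi(v,\eta))$ be the normal $\bar F$-lift of its geodesic. The \emph{orbital map} $\Phi$ is smooth, and $\varphi$ is rational in $\eta$ with coefficients analytic in $v$. Put $A=\partial\varphi/\partial\eta$. Differentiating the horizontal part of \eqref{adj} in $\eta$ gives
\begin{equation}\label{first}
SX_\zeta=X_{A\zeta},\qquad \zeta\in W^*.
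\end{equation}
Below, $d\Phi$ denotes the differential of $\Phi$ along the fiber of $\Sigma$. It acts on $W^*$ by $A$ and on the quotient by $S$.

\begin{Lemma}\label{rec}
The operator $d\Phi$ is diagonalizable, and its eigenvalues are those of $S$. They are constant along geodesics, and along every $X_\eta$.
\end{Lemma}

\begin{proof}
Let $\omega$ be the symplectic form. Both $\omega|_\Sigma$ and $\Phi^*\omega$ are closed and are annihilated by $\vec H$. So the operator $R$ on $T\Sigma/\R\vec H$ defined by $\Phi^*\omega=\omega(R\,\cdot,\cdot)$ is self-adjoint for $\omega$ and commutes with the flow. Since $\Phi$ preserves fibers, $R$ preserves every $\Lambda(t)$, and $R|_{\Lambda(0)}=d\Phi$.

For $0<s\ll t\ll1$, the space $\Lambda(s)$ is the graph of a map $\Gamma\colon\Lambda(0)\to\Lambda(t)$ commuting with $R$. The form $\omega(a,\Gamma b)$ on $\Lambda(0)$ is definite, and $R$ is symmetric for it. Thus $R$ is diagonalizable over $\R$.

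Let $E$ be an eigenspace of $R$ whose eigenvalue is not an eigenvalue of $S$. Then $E\cap\Lambda(t)$ lies in the kernel of the velocity for small $t$. So this curve of Lagrangian subspaces of $E$ is constant, which contradicts ampleness. Finally, the eigenvalues of $S$ along an ample geodesic belong to the fixed spectrum of $R$. Hence $\vec H$ annihilates the characteristic polynomial of $S$, and so does its part $X_\eta$ that is linear in $\eta$.
\end{proof}

\subsection{Leaves of the eigendistributions}
Let $\Omega\subset\Sp$ be the set where $S$ has the maximal number of distinct eigenvalues. Its complement is a proper analytic subset. Let $\lambda$ be an eigenvalue on a component of $\Omega$. Let $\Omega_\lambda$ be the largest connected open set containing this component on which $\lambda$ keeps its multiplicity $m_\lambda$ and its position in the ordered spectrum. These sets are invariant under all $X_\eta$. On $\Omega_\lambda$ the function $\lambda$ and its eigendistribution $\mathcal D_\lambda\subset T\Sp$ are analytic. Put
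\begin{equation}\label{q}
q=\bar p-\lambda p,\qquad\text{so that}\qquad dq=dp\circ(S-\lambda)-p\,d\lambda .
\end{equation}

\begin{Lemma}\label{leaves}
Suppose that $\lambda$ is constant along $\mathcal D_\lambda$. Then $\Omega_\lambda$ is fibered by compact leaves $L=\Sp\cap\aff L$ of $\mathcal D_\lambda$, where $\dim\aff L=m_\lambda+1$. The map $(q,\lambda)$ immerses the leaf space $\cL$ in $V^*\times\R$, and
\begin{equation}\label{con}
\langle\delta q,\xi\rangle+\delta\lambda=0\qquad\text{for }(\delta q,\delta\lambda)\in T_L\cL,\ \xi\in\aff L .
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{q}, the kernel of $d(q,\lambda)$ is $\mathcal D_\lambda$, and $\langle dq,v\rangle+d\lambda=0$. The image of $d(q,\lambda)$ is constant along a local leaf. So the equations \eqref{con} define an affine space of dimension $m_\lambda+1$ containing that leaf. It cuts $\Sp$ in a sphere $L$, in which the local leaf is open. By analyticity, $\bar p-\lambda p=q$ on all of $L$, with the same constants $\lambda$ and $q$.

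Nearby local leaves give an analytic family of such spheres. A variation in this family moves a point $v\in L$ so that
\[
dp((S-\lambda)\delta v)=\delta q+\delta\lambda\,p .
\]
If the right side vanishes and $\delta\lambda\neq0$, then $p(v)=1$ on $\aff L$ by \eqref{con}, contrary to strict convexity. So the right side is injective in $(\delta q,\delta\lambda)$. Hence $\lambda$ has multiplicity exactly $m_\lambda$ on $L$, and the spheres fiber a neighborhood of $L$.
\end{proof}

For a leaf $L$ put $K=K(L)=\operatorname{span}L$ and $W(L)=[K,K]\subset W$. By \eqref{con}, $dq(Z)$ annihilates $K$ whenever $d\lambda(Z)=0$.

\begin{Lemma}\label{WL}
If $\lambda$ is an eigenvalue of $A$ on an open set of ample covectors, then it is constant along $\mathcal D_\lambda$. Whenever $\lambda$ is constant along $\mathcal D_\lambda$, the image of $A-\lambda$ annihilates $W(L)$.
\end{Lemma}

\begin{proof}
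The $\lambda$-eigenspace of $d\Phi$ projects onto $\mathcal D_\lambda$. Under the first hypothesis its dimension is at least two. For sections $Z,Z'$ of it,
\[
(d\Phi-\lambda)[Z,Z']=(Z\lambda)Z'-(Z'\lambda)Z .
\]
Both sides vanish because $d\Phi$ is diagonalizable. This proves the first claim.

For the second, consider the map $\ell\mapsto(\Phi(\ell)-\lambda\ell,\lambda)$ on the fiber of $\Sigma$. The kernel of its differential is the $\lambda$-eigenspace, so its local level sets project onto open pieces of leaves $L$. The image of the differential is constant along a level set, and meets $W^*\times0$ in $(A-\lambda)W^*$. Thus $(A-\lambda)W^*$ is constant along the level set. For $\sigma=(A-\lambda)\zeta$, equation \eqref{first} gives $\sigma(v,\cdot)=dq(X_\zeta)$, which annihilates $K$. This holds for $v$ in an open piece of $L$, and such a piece spans $K$.
\end{proof}

\section{Linearity of the orbital map on the Tanaka symbol}\label{s3}

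In Sections \ref{s3}--\ref{s5} we work on $G$. There $\varphi$ is homogeneous of degree one in $\eta$, is constant along $X_\eta$, and satisfies $SX_\eta=X_\varphi$. A form $J$ is \emph{supported on $\lambda$ at $v_0$} if its kernel contains $v_0$ and all eigenspaces of $S(v_0)$ with eigenvalues other than $\lambda$. We write $\|\cdot\|_1$ for the sum of the singular values.

\subsection{A count of conjugate points}

\begin{Lemma}\label{index}
Let $(v_i,\eta_i)$ be ample, with $v_i\to v_0$, $\eta_i\to J$ and $\varphi(v_i,\eta_i)\to\bar J$. Suppose that $J(v_0,\cdot)=0$, and put $h_t=h+t\bar h$. Then $\bar J(v_0,\cdot)=0$, and the number
\[
N_t=\|h_t^{-1/2}(J+t\bar J)h_t^{-1/2}\|_1,
\]
computed on $T_{v_0}\Sp$, is independent of $t\ge0$.
\end{Lemma}

\begin{proof}
The first claim follows from $X_{\bar J}=SX_J$ at $v_0$. Fix $T>0$. The geodesic of $(v_i,\eta_i)$, with velocity $v_i(s)$, is a geodesic of $F+t\bar F$ with multiplier $\eta_{i,t}=\eta_i+t\varphi(v_i,\eta_i)$. Consider the form
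\[
Q_{i,t}(\xi)=\int_0^T\bigl(h_t(\dot\xi,\dot\xi)-\eta_{i,t}(\xi,\dot\xi)\bigr)\,ds
\]
on curves $\xi\in H^1_0([0,T],V)$ with $\xi(s)\in T_{v_i(s)}\Sp$. The second variation is its restriction to the subspace $\int[v_i,\xi]\,ds=0$, of codimension at most $r$.

The kernel of this restriction consists of the infinitesimal variations through geodesics of $F+t\bar F$ that fix both ends. It does not depend on $t$, because $(v,\eta)\mapsto(v,\eta+t\varphi)$ is a local diffeomorphism by Lemma \ref{rec}. The forms are compact perturbations of coercive ones and are continuous in $t$. So the index of the restriction does not depend on $t$ either, and the indices of the unrestricted forms differ by at most $r$.

As $i\to\infty$, $v_i(s)$ tends to the equilibrium $v_0$ of $X_J$, and $Q_{i,t}$ tends to a form with constant coefficients. For the limit form, each pair $\pm\sqrt{-1}\,\beta\neq0$ of eigenvalues of $h_t^{-1}(J+t\bar J)$ gives double conjugate points at the multiples of $2\pi/\beta$. Its index is therefore $TN_t/2\pi+O(m)$, and its nullity is at most $m$. Hence $T(N_t-N_0)$ is bounded independently of $T$.
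\end{proof}

\begin{Lemma}\label{supp}
There is a constant $C$ with $|\varphi(v,\eta)|\le C|\eta|$. If $\bar J=\lambda J$ in Lemma \ref{index}, with $\lambda>0$, then $J$ is supported on $\lambda$ at $v_0$.
\end{Lemma}

\begin{proof}
If the bound failed, homogeneity would give a limit with $J=0\ne\bar J$, contrary to Lemma \ref{index}.

For the second claim use an $h$-orthonormal eigenbasis of $S(v_0)$, with eigenvalues $s_a$. Put $\tau=t/(1+t\lambda)$, $g_a=1+\tau(s_a-\lambda)$ and $g=\operatorname{diag}(g_a)$. For a skew matrix $B$ one has $\|B\|_1=\frac2\pi\int_0^\infty\log\det(1+B/u)\,du$. Thus
\[
N_t=\|g^{-1/2}Jg^{-1/2}\|_1=\frac2\pi\int_0^\infty\log\Bigl(\sum_I u^{-|I|}\frac{\det J_I}{\prod_{a\in I}g_a}\Bigr)du,
\]
where the $\det J_I\ge0$ are the principal minors. Each nonzero summand is log-convex in $\tau$. If $J_{ab}\neq0$ and $s_a\ne\lambda$, the summand with $I=\{a,b\}$ is strictly log-convex. Then $N_t$ is strictly convex in $\tau$, a contradiction.
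\end{proof}

\subsection{Linearity}

\begin{Prop}\label{lin}
We have $\varphi(v,\eta)=A(v)\eta$. The operator $A$ is bounded, and $\Delta A$ is analytic on $\Sp$ for some analytic function $\Delta\not\equiv0$. At each point of $\Omega\setminus\{\Delta=0\}$, let $\lambda_j$ be the distinct eigenvalues of $A$ and $L_j$ their leaves. Then $W=\bigoplus_jW(L_j)$, the transpose of $A$ acts on $W(L_j)$ by $\lambda_j$, and
\begin{equation}\label{skew}
(X_\eta A)\eta'+(X_{\eta'}A)\eta=0,\qquad\eta,\eta'\in W^*.
\end{equation}
\end{Prop}

\begin{proof}
Fix $v\in\Omega$ over which there is an ample covector. The characteristic polynomial of $A$ is rational in $\eta$ and has roots in the spectrum of $S(v)$, so it is independent of $\eta$. By Lemma \ref{WL}, each root $\lambda_j$ has a leaf $L_j$, and the transpose of $A$ acts on $W(L_j)$ by $\lambda_j$. Let $\mathcal B\subset W^*$ be the annihilator of $\sum W(L_j)$. It is invariant under $A$, and $\varphi$ induces a linear map on $W^*/\mathcal B$. We claim that $\mathcal B=0$.

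Otherwise let $\lambda_j$ be an eigenvalue of $A|_{\mathcal B}$, and let $t$ be close to $-1/\lambda_j$ but different from it. The map $\varphi_t=\mathrm{id}+t\varphi(v,\cdot)$ has constant nonzero Jacobian. It is also birational. Indeed, $\dot v=(1+tS)^{-1}X_{\varphi_t}$ along the geodesic, so the jets of the geodesic are polynomial in $\varphi_t$, and $\eta$ is found from them by solving a linear system.

Choose a linear projection $\mathrm{pr}\colon W^*\to\mathcal B$. By change of variables, the set
\[
\{\eta:\ |\eta\bmod\mathcal B|\le1,\ |\mathrm{pr}\,\varphi_t(\eta)|\le1\}
\]
has volume $\mathrm{const}/|\det(1+tA|_{\mathcal B})|$. This tends to infinity as $t\to-1/\lambda_j$. So there are $t_i\to-1/\lambda_j$ and ample $\eta_i\to\infty$ for which $\eta_i\bmod\mathcal B$ and $\varphi_{t_i}(\eta_i)$ stay bounded. Dividing by $|\eta_i|$, we obtain a limit $0\ne J\in\mathcal B$ with $\bar J=\lambda_jJ$.

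Now $X_J(v)\in\mathcal D_{\lambda_j}$, and $h(X_J,X_J)=J(v,X_J)=0$ because $J$ vanishes on $K(L_j)\times K(L_j)$. So $J(v,\cdot)=0$, and by Lemma \ref{supp} the form $J$ is supported on $\lambda_j$. It also vanishes on $\mathcal D_{\lambda_j}\times\mathcal D_{\lambda_j}$. Hence $J=0$, a contradiction.

Thus $A$ is independent of $\eta$, and it is bounded by Lemma \ref{supp}. Choose a basis of $W^*$ whose members are all ample at one point of $\Sp$. Cramer's rule for the corresponding linear systems gives $\Delta$. Finally, \eqref{skew} is the polarization of $X_\eta\varphi=0$.
\end{proof}

We call the points of $\Omega\setminus\{\Delta=0\}$ \emph{regular}.

\begin{Lemma}\label{limit}
Let $\mathbf A=\lim A(v_i)$, where the $v_i$ are regular and tend to $v_0\in\Sp$. The space $\{J\in W^*:J(v_0,\cdot)=0\}$ is invariant under $\mathbf A$. Each generalized eigenvector in it, with eigenvalue $\lambda$, is supported on $\lambda$ at $v_0$.
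\end{Lemma}

\begin{proof}
Lemma \ref{index} applies to every pair $(J,\mathbf AJ)$ with $J$ in this space. This gives the invariance. By Lemma \ref{supp}, it remains to exclude Jordan blocks.

Let $J_0=(\mathbf A-\lambda)J_1$ be an eigenvector. With $g$ and $\tau$ as above, put $B_\tau=g^{-1/2}J_1g^{-1/2}$. Lemma \ref{index}, applied to $J_1+cJ_0$, says that $\|B_\tau+(c+\tau)J_0\|_1$ is independent of $\tau$. Subtract the same expression with $-c$, and let $c\to+\infty$. The limit is
\[
2\tau\|J_0\|_1+2\tr(U^TB_\tau),
\]
where $U$ is the partial isometry in the polar decomposition of $J_0$. Since $J_0$ is supported on $\lambda$, the trace is independent of $\tau$. Hence $J_0=0$.
\end{proof}

\section{Averaging over the leaves}\label{s4}

Let $B\subset V^*$ be the convex body with support function $F$, so that $p\colon\Sp\to\partial B$ is a diffeomorphism. Let $\mu$ be the pullback by $p$ of the contraction of a volume form $\vol$ on $V^*$ with the radial field. By the divergence theorem,
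\begin{equation}\label{id}
\int_\Sp v\otimes p\,d\mu=\vol(B)\,\mathrm{Id}_V .
\end{equation}

Each $\eta$ is a constant bivector on $V^*$, so $\iota_\eta\vol$ is closed. Its pullback by $p+t\bar p$ is, up to a constant, the contraction of $\det(1+tS)\mu$ with $(1+tS)^{-1}X_\eta$. At a regular point, by \eqref{first}, each spectral component of $X_\eta$ is the value of some $X_\zeta$. So these components annihilate the eigenvalues of $S$. Varying $t$, we conclude that \emph{$X_\eta$ and each of its spectral components are divergence free}.

Fix a component $\Omega^0$ of $\Omega$ and an eigenvalue $\lambda$ of $A$ on it. We use the notation $\Omega_\lambda,\cL,q,K$ of Section \ref{s2}, and call a leaf \emph{regular} if it contains a regular point. At regular points of $\Omega_\lambda$, let $E(v)$ be the $\lambda$-eigenspace of $A$ and $\pi$ the spectral projector onto it. By analytic continuation $\dim E(v)$ is constant. By Proposition \ref{lin},
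\[
\ker\pi=W(L)^\perp,\qquad E(v)\cong W(L)^*\ \text{ by restriction}.
\]
Put $C=(A-\lambda)^{-1}(1-\pi)$. The operators $\pi$ and $C$ are bounded on each leaf, since $A$ is bounded and $\lambda$ is separated from the other eigenvalues there.

Let $X'_\zeta$ be the $\mathcal D_\lambda$-component of $X_\zeta$, and put $Y_\zeta=(S-\lambda)^{-1}(X_\zeta-X'_\zeta)$. These fields are analytic and divergence free on $\Omega_\lambda$. At regular points they equal $X_{\pi\zeta}$ and $X_{C\zeta}$. We have
\begin{equation}\label{Y}
dq(Y_\zeta)=\zeta(v,\cdot)-dp(X'_\zeta),\qquad d\lambda(Y_\zeta)=0 .
\end{equation}

Write $d\mu=d\mu_L\,dL$, where the $\mu_L$ are probability measures on the leaves. A \emph{weight} is a smooth function $\chi\ge0$ with compact support in $\Omega^0$ that is constant along all $X_\eta$. The fields $X'_\zeta$ preserve each $\mu_L$. So, if $\chi$ is a weight or $\chi=1$,
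\begin{equation}\label{mean}
\int_L\chi\,dp(X'_\zeta)\,d\mu_L=0,\qquad\text{and hence}\qquad\Bigl[\int_L\chi v\,d\mu_L,\,K\Bigr]=0 .
\end{equation}
The second identity holds because $dq(Y_\zeta)$ annihilates $K$. In particular the \emph{centroid} $\bar v=\int_Lv\,d\mu_L$ commutes with $K$. It depends analytically on $L$ and lies inside the sphere $L$.

For $\nu\in W(L)^*$ consider the affine space
\[
\kappa(L,\nu)=\{\xi\in\aff L:\nu(\xi,K)=0\},
\]
which contains $\bar v$. Its dimension takes its minimal value off a proper analytic set of pairs $(L,\nu)$. We treat separately the cases where this value is positive and where it is zero.

In both cases we use the following observation. Let $v$ be regular and $\eta\in E(v)$. The trajectory of $X_\eta$ through $v$ is regular except at isolated times. By \eqref{skew} and analytic continuation, $A\eta=\lambda\eta$ along it. So it stays in the leaf $L$. Since $\dot p=\eta(v,\cdot)$ and $p$ is bounded, every limit point $\xi$ of the time averages of the trajectory satisfies
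\begin{equation}\label{avg}
\eta(\xi,\cdot)=0,\qquad\xi\in\kappa(L,\eta|_{W(L)}).
\end{equation}

\subsection{The case of positive dimension}

\begin{Lemma}\label{dom}
Let $L$ be a regular leaf and $v_0\in L$.
\begin{enumerate}
\item If $\sigma\in W(L)^\perp$ and $\sigma(v_0,\cdot)=0$, then $\sigma(K,\cdot)=0$.
\item If $v_0\in\kappa(L,\nu)$, there is a unique $J\in W^*$ that is supported on $\lambda$ at $v_0$ and restricts to $\nu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\mathbf A$ and $\pi_0$ be limits of $A$ and $\pi$ along regular points of $L$ tending to $v_0$. Then $\pi_0$ is the spectral projector of $\mathbf A$ for $\lambda$, and $\ker\pi_0=W(L)^\perp$.

(1) By Lemma \ref{limit}, $\sigma$ is a sum of forms supported on eigenvalues other than $\lambda$. So $\mathcal D_\lambda(v_0)\subset\ker\sigma$. Differentiate the identity $[\bar v,v]=0$, valid on $\Omega_\lambda$, at $v_0$, and apply $\sigma$. This gives $\sigma(\bar v,T_{v_0}\Sp)=0$, so $\bar v\in\ker\sigma$. Together $v_0$, $\bar v$ and $\mathcal D_\lambda(v_0)$ span $K$.

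(2) Extend $\nu$ to $\eta\in W^*$ and put $J=\pi_0\eta$. Then $J$ restricts to $\nu$, and $X_J(v_0)\in\mathcal D_\lambda$. Since $h(X_J,X_J)=\nu(v_0,X_J)=0$, we get $J(v_0,\cdot)=0$. Now apply Lemma \ref{limit}. A form supported on $\lambda$ is determined by its values on $\mathcal D_\lambda(v_0)\subset K$, which gives uniqueness.
\end{proof}

\begin{Prop}\label{caseA}
If the minimal dimension of $\kappa$ is positive, then $E(v)$ is independent of $v$.
\end{Prop}

\begin{proof}
Take a small open set of pairs $(L,\nu)$, with $L$ regular, on which $\dim\kappa$ and the rank of $\nu$ on $K$ are constant. The space $\kappa$ passes through a point inside $L$, so we can choose $v_0\in\kappa\cap L$ depending analytically on $(L,\nu)$. Lemma \ref{dom}(2) gives an analytic family of forms $J(L,\nu)$ of constant rank. Each of them has $\kappa(L,\nu)$ in its kernel.

\emph{Step 1: the forms $J$ can be kept fixed as $L$ varies.} Any first variation $\delta J$ in a family of constant rank vanishes on $\ker J\times\ker J$. Suppose in addition that $\delta J\in W(L)^\perp$. Then $\delta J(v_0,\cdot)=0$, because $V=\mathcal D_\lambda(v_0)+\ker J$. By Lemma \ref{dom}(1), $\delta J(K,\cdot)=0$, and so $\delta J=0$. Variations of $\nu$ alone produce all values of $\delta J|_{W(L)}$. Hence the map $(L,\nu)\mapsto J$ has constant rank $\dim W(L)$, and each of its level sets projects onto an open subset of $\cL$.

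\emph{Step 2: for each value $J$, the field $X_J$ is tangent to $\mathcal D_\lambda$.} Let $J=J(L,\nu)$, and let $v\in L$ be regular and close to $v_0$. Write $J=\eta+\sigma$ with $\eta\in E(v)$ and $\sigma\in W(L)^\perp$. The function $\langle p,v_0\rangle$ has a strict maximum on $\Sp$ at $v_0$. It is constant along the trajectory of $X_\eta$ through $v$, since its derivative there is $\nu(\,\cdot\,,v_0)=0$. So this trajectory stays close to $v_0$, and so does the vector $\xi$ of \eqref{avg}. Both $\eta$ and $J$ have $\xi$ in their kernels, so $\sigma(\xi,\cdot)=0$.

By Lemma \ref{dom}(1), the map $\sigma\mapsto\sigma(v_0,\cdot)$ is injective on $W(L)^\perp$ modulo the forms whose kernel contains $K$. The same then holds with $\xi$ in place of $v_0$. Hence $\sigma(K,\cdot)=0$, and $X_J(v)=X_\eta(v)\in\mathcal D_\lambda$. By analyticity this holds on all of $L$, and by Step 1 on all of $\Omega_\lambda$.

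\emph{Step 3.} Let $\lambda'\ne\lambda$ be another eigenvalue of $A$ near a regular point of $\Omega_\lambda$, with leaf $L'$ and $q'=\bar p-\lambda'p$. By Step 2, $(\lambda-\lambda')J(v,\cdot)=dq'(X_J)$, which annihilates $K(L')$. This holds on an open piece of $L'$, so $J$ annihilates $W(L')$. By Proposition \ref{lin}, $J\in E(v)$. The values $J$ span a space of dimension at least $\dim E(v)$, which proves the claim.
\end{proof}

\subsection{The case of dimension zero}
Now suppose that $\kappa(L,\nu)=\{\bar v\}$ for generic $(L,\nu)$. For a regular leaf, let $\cW(L)\subset W^*$ be the span of the spaces $E(v)$, $v\in L$. By \eqref{avg} and continuity,
\begin{equation}\label{ker}
\eta(\bar v,\cdot)=0\qquad\text{for all }\eta\in\cW(L).
\end{equation}

Fix a Euclidean structure on $W^*$, and let $P(L)$ be the orthogonal projector onto $\cW(L)$. Clearing denominators, we find an analytic operator function $Q$ on $\Omega_\lambda$ that is a nonzero multiple of $\pi$ at regular points. Then $\cW(L)$ is the image of $\int_LQQ^Td\mu_L$, which is analytic in $L$. So there is a set $\cL_0\subset\cL$, the complement of a proper analytic subset, on which the leaves are regular, $P$ is analytic, and $\kappa(L,\nu)=\{\bar v\}$ for generic $\nu$.

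By \eqref{Y} and \eqref{mean}, the average of $Y_\zeta$ over the leaves is the analytic vector field
\[
a_\zeta=(\zeta(\bar v,\cdot),0)
\]
on $\cL$.

\begin{Prop}\label{caseB}
The projector $P$ is constant along every trajectory of $a_\zeta$ through a point of $\cL_0$, apart from the isolated times at which the trajectory leaves $\cL_0$.
\end{Prop}

\begin{proof}
Since $\cW$ is the image of an analytic operator function, it suffices to show that $dP(a_\zeta)=0$ at each $L\in\cL_0$. By \eqref{ker} we may assume that $\zeta\in W(L)^\perp$. Take a regular $v\in L$ and a generic $\eta\in E(v)$, and let $v(t)$ be the trajectory of $X_\eta$. Differentiate $(A-\lambda)\pi=0$ and use \eqref{skew}. At the regular points of the trajectory this gives
\[
(Y_\zeta\pi)\eta=-C(X_{C\zeta}A)\eta=C(X_\eta A)C\zeta=-\tfrac{d}{dt}(C\zeta).
\]
The last equality holds because $(A-\lambda)C\zeta=\zeta$ and $C\zeta$ stays in the fixed space $W(L)^\perp$. Differentiating $(1-P)\pi=0$ and using \eqref{Y}, we obtain
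\[
dP\bigl(\zeta(v(t),\cdot),0\bigr)\eta=-(1-P)\tfrac{d}{dt}(C\zeta).
\]
The function $C\zeta$ is bounded and meromorphic in $t$, hence analytic. So the right side has time average zero. By \eqref{avg} the time average of $v(t)$ is $\bar v$. Thus $dP(a_\zeta)\eta=0$. Such forms $\eta$ span $\cW(L)$, so $dP(a_\zeta)=0$.
\end{proof}

\section{Decomposition of the Tanaka symbol}\label{s5}

Write $V$ as a direct sum of pairwise commuting subspaces, none of which can be split further in this way. Their brackets need not be independent in $W$, as the Heisenberg algebras show. Let $V'$ be one of the summands, and let $\Pi$ be the projection onto it.

Call $T\in\operatorname{End}V$ \emph{symmetric} if $[T\xi,\xi']=[\xi,T\xi']$ for all $\xi,\xi'$. Then $\Pi T|_{V'}$ is symmetric too. The two summands of its Fitting decomposition commute, so it is nilpotent or invertible. This gives the following fact.
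\begin{itemize}
\item[$(*)$] If $T$ is symmetric, and its image lies in the kernel of a form $\eta\in W^*$ with $\eta(V',V')\neq0$, then $\tr\Pi T=0$.
\end{itemize}

\begin{Lemma}\label{trace}
In the setting of Section \ref{s4}, suppose that $E(v)$ does not annihilate $[V',V']$ at some regular point of $\Omega^0$. Then for every weight $\chi$,
\[
\int\chi\,\langle\bar p-\lambda p,\Pi v\rangle\,d\mu=0 .
\]
\end{Lemma}

\begin{proof}
We must show that $\tr\Pi T=0$, where $T=\int\chi\,v\otimes q\,d\mu$. For $\xi,\xi'\in V$ put $u=q(\xi)q(\xi')$, a function on $\cL$.

Suppose first that $E$ is constant. The identity $\int\chi\,Y_\zeta u\,d\mu=0$, with \eqref{Y} and \eqref{mean}, reads $\zeta(T\xi',\xi)+\zeta(T\xi,\xi')=0$. So $T$ is symmetric. For $\eta\in E$ we have $X_\eta=X'_\eta$, so \eqref{mean} gives $\eta(T\xi,\cdot)=0$. Now apply $(*)$.

Otherwise, by Proposition \ref{caseA}, we are in the case of dimension zero. Put $\rho=\int_L\chi\,d\mu_L$. By \eqref{mean}, $\int_L\chi v\,d\mu_L=\rho\bar v$ on $\cL_0$. So the divergence free field $\chi Y_\zeta$ pushes forward to $\rho a_\zeta$. Hence the flow of $a_\zeta$ preserves the compactly supported measure $\rho\,dL$, and is complete on its support. By Proposition \ref{caseB} it also preserves $f(P)\rho\,dL$, for every bounded Borel function $f$ on the Grassmannian. As before, $\int f(P)\,a_\zeta u\,\rho\,dL=0$ shows that
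\[
T_f=\int f(P)\,\bar v\otimes q\;\rho\,dL
\]
is symmetric.

Write $T_f=\int f(P)\,T(P)\,d\beta(P)$, where $\beta$ is the image of $\rho\,dL$ under $P$. Then $T(P)$ is symmetric for almost every $P$. By \eqref{ker}, its image lies in the kernel of every form in the range of $P$. By hypothesis and analyticity, for almost every $P$ one of these forms does not vanish on $V'$. So $\tr\Pi T(P)=0$ by $(*)$. Integrating with $f=1$ gives the claim.
\end{proof}

\begin{theorem}\label{symbol}
Suppose that no nonzero vector of $V$ is central. Then there are decompositions
\[
V=V_1\oplus\dots\oplus V_k,\qquad W=W_1\oplus\dots\oplus W_k,
\]
independent of $v$, with $[V_j,V_j]=W_j\ne0$ and $[V_j,V_l]=0$ for $j\ne l$. The transpose of $A(v)$ acts on $W_j$ by a scalar $\lambda_j(v)$, and the $\lambda_j$ are distinct meromorphic functions. If $k=1$, then $\lambda_1$ is constant and $\bar F-\lambda_1F$ is linear on $V$.
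\end{theorem}

\begin{proof}
We claim that the transpose of $A$ acts on each $[V',V']$ by a scalar. This is a meromorphic identity, so if it fails, it fails almost everywhere. Then on every component $\Omega^0$ there are two eigenvalues $\lambda\neq\lambda'$ to which Lemma \ref{trace} applies. Subtracting the two identities, we get
\[
\int\chi\,(\lambda-\lambda')\langle p,\Pi v\rangle\,d\mu=0 .
\]
Replace $\chi$ by $\chi/|\lambda-\lambda'|$. Then let $\chi$ increase to the indicator of $\Omega^0$ through functions of the eigenvalues of $S$, and sum over the components. We obtain $\int_\Sp\langle p,\Pi v\rangle\,d\mu=0$. By \eqref{id} this integral equals $\vol(B)\dim V'$, a contradiction.

Now group the summands $V'$ that have the same scalar function. The brackets of different groups lie in different eigenspaces at a generic $v$, so they are independent. This gives the decompositions.

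Let $k=1$ and $\lambda=\lambda_1$. Then $X_\zeta=X'_\zeta$ for all $\zeta$. By \eqref{mean} the centroid of each leaf is central in $V$, hence zero. So $d\lambda=0$ by \eqref{con}, and $\lambda$ is constant. The function $q$ is now defined on all of $\Sp$, and is invariant under every $X_\eta$. For any smooth invariant function $u$ we have $\int u\,\eta(v,\cdot)\,d\mu=\int u\,X_\eta p\,d\mu=0$. Thus $\int uv\,d\mu$ is central, hence zero. Since $f:=\bar F-\lambda F$ equals $\langle q,v\rangle$, it follows that
\[
\int f\,d\mu=0,\qquad\int f\,\tr(S-\lambda)\,d\mu=0 .
\]

Up to positive constants, these integrals are the mixed volumes $\mathsf V(f,F,\dots,F)$ and $\mathsf V(f,f,F,\dots,F)$ of support functions. Hence
\[
\mathsf V(\bar F,F,\dots,F)^2=\mathsf V(\bar F,\bar F,F,\dots,F)\,\mathsf V(F,\dots,F).
\]
This is the equality case of Minkowski's quadratic inequality. For bodies with smooth boundary of positive curvature, equality holds only if one is a translate of a dilate of the other \cite[Section 7.6]{Sch}. So $\bar F-cF$ is linear for some $c$. Then $S=c$, and $c=\lambda$.
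\end{proof}

\section{Completing the proof of Theorem \ref{main}}\label{s6}

On an open dense set, the central vectors of $V$ form a subbundle of $D$ of locally constant rank. This is the Cauchy characteristic distribution. If it is nonzero, then $D$ is locally the pullback of a distribution on its leaf space, so $D$ admits a product structure. We may therefore assume that it is zero.

The operator $A(x,v)$ of Proposition \ref{lin} depends smoothly on $x$ near a generic $v$. So the number $k$ of Theorem \ref{symbol} is lower semicontinuous, and we may assume that it is constant. Then the $W_j$ and the $V_j=\{\xi:[\xi,V]\subset W_j\}$ are smooth bundles.

\subsection{The case $k=1$}\label{k1}
Here $S=c(x)\,\mathrm{Id}$. By Lemma \ref{rec}, $c$ is constant along geodesics, hence locally constant. The operator $R$ in the proof of that lemma equals $c$. So near an ample covector $\Phi(\ell)-c\ell$ depends only on $x$, and defines a $1$-form $\alpha$. The pullback of $d\alpha$ to $\Sigma$ is $\pm(\Phi^*\omega-c\omega)=0$. Thus $\alpha$ is closed, and $\alpha|_D=\bar F-cF$.

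\subsection{The case $k\ge2$}
Choose the frame so that its horizontal members lie in the $V_j$ and the others project into the $W_j$. Let $I_j$ be the annihilator of $D+\sum_{l\ne j}W_l$.

\begin{Lemma}\label{lift}
Let $l\ne j$ and $\eta\in I_j$. Let $\xi$ be a section of $V_l$, and let $e$ be a member of the frame projecting into $W_l$. Then $\eta([\xi,e])=0$.
\end{Lemma}

\begin{proof}
The expression is tensorial in $\xi$. Lemma \ref{WL} applies to the orbital map $\Phi$ of $M$, with the same leaves and the same spaces $W(L)$ as on $G$. It shows that $\partial\varphi/\partial\eta=A(x,v)$ on $M$ as well. Hence
\[
f=\Phi(\ell)(e)-\lambda_l\,\ell(e)
\]
depends only on $(x,v)$, and is meromorphic in $v$. Since $\lambda_l$ is a first integral, \eqref{adj} gives $\vec Hf=(\Phi(\ell)-\lambda_l\ell)([v,e])$. The part of this identity that is linear in the multiplier gives, for $\eta\in I_j$,
\[
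X_\eta f=(\lambda_j-\lambda_l)\,\eta([v,e]).
\]

Now fix $x$. We have $X_\eta\,p(\xi)=\eta(v,\xi)=0$. So the meromorphic function $u=f\,p(\xi)/(\lambda_j-\lambda_l)$ on $\Sp$ satisfies
\[
X_\eta u=\eta([v,e])\,p(\xi).
\]
The right side is analytic, so $u$ is analytic along almost every trajectory. The time averages of $X_\eta u$ are therefore $(u(v(T))-u(v(0)))/T$. They are bounded, and they tend to zero in measure because the flow preserves $\mu$. Hence $\int\eta([v,e])\,p(\xi)\,d\mu=0$. By \eqref{id} this integral is $\vol(B)\,\eta([\xi,e])$.
\end{proof}

Let $\mathcal K_j=\ker I_j$. We claim that for $l\ne j$ every section $\xi$ of $V_l$ is a Cauchy characteristic of $\mathcal K_j$. Its brackets with $D$ lie in $\mathcal K_j$ by Theorem \ref{symbol}. Its brackets with the frame members over $W_l$ lie in $\mathcal K_j$ by Lemma \ref{lift}. For $i\ne j,l$ and sections $a,b$ of $V_i$, the Jacobi identity gives
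\[
[\xi,[a,b]]=[[\xi,a],b]+[a,[\xi,b]]\in[D,V_i]\subset\mathcal K_j .
\]
This proves the claim.

Brackets of Cauchy characteristics are Cauchy characteristics. So the characteristic distribution $\mathcal C_j$ of $\mathcal K_j$ contains $\sum_{l\ne j}(V_l+[V_l,V_l])$. It meets $V_j$ trivially, because $V$ has no central vectors. Hence $\mathcal K_j=V_j\oplus\mathcal C_j$, and $\mathcal C_j$ is integrable of corank $\dim V_j+\dim W_j$.

Let $M\to M_j$ be the local quotient by $\mathcal C_j$. Then $\mathcal K_j$ is the pullback of a distribution $D_j$ on $M_j$. We have $\bigcap\mathcal K_j=D$ and $\mathcal C_j\cap D=\bigoplus_{l\ne j}V_l$, so $\bigcap\mathcal C_j=0$. By a dimension count, $M\to\prod M_j$ is a local diffeomorphism. It maps $D$ to $\prod D_j$. This proves Theorem \ref{main}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
Assume (1). By Theorem \ref{main} and continuity, $S=c(x)\,\mathrm{Id}$ everywhere. The argument of Subsection \ref{k1} then applies near every point. The local forms $\alpha$ agree, because a closed form that vanishes on $D$ vanishes on $D+[D,D]$. This gives (2).

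Conversely, on a product take sub-Riemannian metrics $g_1,g_2$ on the factors. The metrics $g_1+g_2$ and $g_1+2g_2$ have the same geodesics and are not trivially equivalent.
\end{proof}

\section{Comparison with the sub-Riemannian case}\label{s7}

For quadratic costs, Theorem \ref{main} gives another proof, near generic points, of the product structure found in \cite{SZ}. The two examples below show what changes for general costs.

\begin{example}\label{ex1}
Let $G$ be the product of the Heisenberg groups of dimensions $5$ and $3$, so that $V=\mathbb C^2\oplus\mathbb C$. Let $F(v_1,v_2,v_3)$ be any analytic strongly convex norm invariant under independent rotations of the three coordinates. Along a normal geodesic the moduli $|v_i|$ are constant, and $v_3$ rotates at a constant rate. So the projection to the second factor is an extremal of $\int|v_3|^2dt$. Adding the multipliers shows that the geodesic is also a geodesic of $\bar F=(F^2+|v_3|^2)^{1/2}$. Subtracting them gives the converse.

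Thus $F$ and $\bar F$ are projectively equivalent. Here $F$ is an essentially arbitrary homogeneous function of the three moduli. In general it is not a function of one norm on each factor. The distribution splits, but the metrics do not.
\end{example}

\begin{example}
On $\R^5$ let $D$ be given by $dz_i=y_i\,dx$, $i=1,2$. Its symbol is indecomposable. The functions
\[
F_c=\sqrt{\dot x^2+\dot y_1^2}+c\sqrt{\dot x^2+\dot y_2^2},\qquad c>0,
\]
are analytic and strongly convex on the cone $\dot x>0$. With $x$ as the parameter, the equations for $(y_1,z_1)$ and for $(y_2,z_2)$ decouple. So the extremals in this cone do not depend on $c$. Theorem \ref{main} therefore cannot be localized to an open cone of velocities, and any proof of it has to use the geometry of the unit sphere in the large.
\end{example}

\end{document}
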